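\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\mm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bm}{\mathbf m}
\newcommand{\br}{\mathbf r}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Whittaker modules and Liouville's theorem]{Whittaker modules over the
Lie algebra of polynomial vector fields via Liouville's theorem}
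\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_n$ be the Lie algebra of polynomial vector fields on $\C^n$. Zhao and
Liu proved that a simple non-singular Whittaker $W_n$-module with a finite
dimensional space of Whittaker vectors is a sub-quotient of a tensor module.
Their argument depends on Mathieu's classification of Harish-Chandra modules.
We give a short self-contained proof, based on one second order differential
equation and Liouville's theorem. It shows that every module in a non-singular
block, simple or not, embeds in a tensor module of finite rank. We also derive
their equivalence between Whittaker $(A_n,W_n)$-modules and modules over the
vector fields vanishing at the origin directly from Taylor's formula.
\end{abstract}

\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66

\section{Introduction}

The study of Whittaker modules began with the work of Arnal and Pinczon
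\cite{AP} on $\mathfrak{sl}_2$ and of Kostant \cite{K} on complex semisimple
Lie algebras. Batra and Mazorchuk \cite{BM} placed it in the general setting
of Whittaker pairs. One such pair consists of the Lie algebra $W_n$ of
derivations of $A_n=\C[t_1,\dots,t_n]$ and its subalgebra $\Delta_n$ of
constant vector fields.

The basic representations of $W_n$ are the tensor modules of Shen \cite{Sh}
and Larsson \cite{La}, whose structure is described in \cite{LLZ}. They account
for the simple Harish-Chandra modules, see \cite{M,XL,GS}. Zhao and Liu
\cite{ZL} obtained two parallel results for Whittaker modules with finite
dimensional spaces of Whittaker vectors. First, the block
$\Omega_\ba^{\widetilde W}$ of $(A_n,W_n)$-modules is equivalent to the
category of finite dimensional modules over the Lie algebra $L_n$ of vector
fields vanishing at the origin \cite[Theorem 3.4]{ZL}. Second, for
$\ba\in(\C^*)^n$, each simple module in the block $\Omega_\ba^W$ of
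$W_n$-modules is a sub-quotient, in fact a quotient, of $T(A_n^\ba,U)$ for a
finite dimensional simple $\gl_n$-module $U$ \cite[Theorem 4.6]{ZL}. For later
developments see \cite{LZ,FT,ZZL,DG}.

The second result is the difficult one. Its proof passes to a bounded weight
module by the weighting functor of \cite{N}, and then applies a lemma of Xue
and L\"u \cite{XL} saying that certain quadratic elements, the
differentiators, annihilate such modules. That lemma rests on Mathieu's
classification \cite{M} and on an identity of Billig and Futorny \cite{BF} in
the enveloping algebra. The proof ends with the $A_n$-cover of \cite{BF} and
the decomposition of the smash product $A_n\#U(W_n)$ found in \cite{XL,BIN}.

In this paper, we prove both results from the definitions, see Theorems
\ref{equiv} and \ref{main}. For the classification, we record the action of
the vector fields $e^{u\cdot t}\p_l$ in matrix valued power series $q_l$. The
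commutators with $t_j\p_j$ and $t_j^2\p_j$ give a differential equation, which
shows that $q_l$ is holomorphic with polynomial growth on a product of right
half-planes. The two products in the commutator of two such vector fields are
then holomorphic on opposite half-planes, and their difference is a polynomial.
By Liouville's theorem each of them is a polynomial. This produces a nonzero
finite dimensional quotient of the module over $L_n$, and Taylor's formula
turns that quotient into an embedding in a tensor module. Weight modules play
no part, and the theorem as stated in \cite{ZL} needs no cover. The argument
also applies to modules that are not simple, see Theorem \ref{embed}.

Several ingredients are borrowed. Lemma \ref{weyl} is the simplest case of
Kashiwara's lemma, and Lemma \ref{taylor} is Frobenius reciprocity for
coinduced modules, see \cite{Bl}. Inverting the $\p_j$, the operators $C_j$
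and the reduction to $\ba=(1,\dots,1)$ all occur in \cite{LZ}. Proposition
\ref{poly} is a generating function form of the vanishing of the
differentiators of \cite{BF,XL}. What is new, as far as we know, is its direct
proof and its use in Theorem \ref{embed}; continuing a product of generating
functions analytically is a familiar device in conformal field theory. The
cover of \cite{BF} appears only in the supplementary part (b) of Theorem
\ref{main}.

All vector spaces are over $\C$. We write $\one=(1,\dots,1)$ and use the usual
notation $t^\bm$, $\bm!$, $|\bm|$ for $\bm\in\Z_{\geq0}^n$. Quotients of
$n$-tuples are taken coordinatewise.

\section{Preliminaries}

\subsection{Witt algebras $W_n$}
Put $\p_i=\frac{\p}{\p t_i}$, so that $W_n=\bigoplus_iA_n\p_i$ and
$\Delta_n=\bigoplus_i\C\p_i$. Let $\mm=(t_1,\dots,t_n)\subset A_n$ and
$L_n=\mm\Delta_n$. For $k\geq1$, the space $\mm^k\Delta_n$ is an ideal of
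$L_n$. We identify $L_n/\mm^2\Delta_n$ with $\gl_n$ by $t_i\p_j\mapsto e_{ij}$.
The next fact is well known, see \cite{XL}.

\begin{lemma}\label{gl}
A finite dimensional simple $L_n$-module is annihilated by $\mm^2\Delta_n$,
and hence is a simple $\gl_n$-module.
\end{lemma}

\begin{proof}
The field $t^\bm\p_l$ raises the eigenvalues of $\sum_it_i\p_i$ by $|\bm|-1$.
So $\mm^2\Delta_n$ kills an eigenvector whose eigenvalue has the largest real
part. The vectors killed by this ideal form a submodule.
\end{proof}

\subsection{Whittaker modules}
Let $\ba\in\C^n$. A $W_n$-module $M$ is a \emph{Whittaker module of type
$\ba$} if each $D_i=\p_i-a_i$ is locally nilpotent on $M$. Its space of
Whittaker vectors is $\Wh_\ba(M)=\bigcap_i\ker D_i$, which meets every nonzero
submodule nontrivially. An \emph{$(A_n,W_n)$-module} is a $W_n$-module with a
unital associative action of $A_n$ such that $[X,f]=X(f)$ for $X\in W_n$,
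$f\in A_n$. The Whittaker $W_n$-modules of type $\ba$ with
$\dim\Wh_\ba(M)<\infty$ form the category $\Omega_\ba^W$. The
$(A_n,W_n)$-modules with these properties form $\Omega_\ba^{\widetilde W}$.

\begin{lemma}\label{weyl}
Let $x_1,\dots,x_n$ be commuting operators on a Whittaker module $M$ of type
$\ba$, with $[\p_i,x_j]=\delta_{ij}$. Then the natural map
$\C[x_1,\dots,x_n]\otimes\Wh_\ba(M)\to M$ is bijective.
\end{lemma}

\begin{proof}
The kernel of $D_n$ is stable under $x_i,D_i$ for $i<n$, so by induction it is
enough to treat one pair $x,D$. The operator $\pi=\sum_k(-x)^kD^k/k!$
satisfies $D\pi=0$ and $\sum_kx^k\pi D^k/k!=\mathrm{id}$, which gives
surjectivity. If $\sum_{k\leq r}x^kv_k=0$ with all $v_k\in\ker D$, then
applying $D^r$ gives $v_r=0$.
\end{proof}

\subsection{Tensor modules}
Let $U$ be an $L_n$-module. We view $T(A_n^\ba,U)=A_n\otimes U$ as the space
of polynomial maps $y\mapsto f(y)$ from $\C^n$ to $U$. In this notation its
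$(A_n,W_n)$-module structure \cite{XL,BIN,ZL} is defined as follows: $g\in A_n$
acts by multiplication, and
\begin{equation}\label{action}
\big((g\p_l)f\big)(y)=g(y)\Big(\frac{\p}{\p y_l}+a_l\Big)f(y)
+\big((g(t+y)-g(y))\p_l\big)f(y).
\end{equation}
In the last term, an element of $L_n$ acts on the vector $f(y)\in U$. When $U$
is a $\gl_n$-module, this term equals $\sum_i(\p_ig)(y)\,e_{il}f(y)$. The
module $T(A_n^\ba,U)$ is a Whittaker module of type $\ba$, and its Whittaker
vectors are the constant maps.

\section{Whittaker $(A_n,W_n)$-modules}

In this section $\ba\in\C^n$ is arbitrary. We first show how to construct
homomorphisms into tensor modules.

\begin{lemma}\label{taylor}
Let $M$ be a Whittaker $W_n$-module of type $\ba$, and let $\varphi:M\to U$ be
a homomorphism of $L_n$-modules. Then
$$\widehat\varphi(m)(y)=\varphi(e^{y\cdot D}m),\qquad
y\cdot D=\textstyle\sum_iy_iD_i,$$
defines a $W_n$-module homomorphism $\widehat\varphi:M\to T(A_n^\ba,U)$.
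\end{lemma}

\begin{proof}
By local nilpotence, $\widehat\varphi(m)$ is a polynomial in $y$. Taylor's
formula gives
$$e^{y\cdot D}(g\p_l)m=\big(g(t+y)\p_l\big)e^{y\cdot D}m
=g(y)\p_le^{y\cdot D}m+\big((g(t+y)-g(y))\p_l\big)e^{y\cdot D}m .$$
Here $\p_le^{y\cdot D}m=(\frac{\p}{\p y_l}+a_l)e^{y\cdot D}m$. Applying
$\varphi$, we obtain \eqref{action}.
\end{proof}

\begin{theorem}\label{equiv}
The functor $U\mapsto T(A_n^\ba,U)$ is an equivalence from the category of
$L_n$-modules to the category of Whittaker $(A_n,W_n)$-modules of type $\ba$,
with quasi-inverse $M\mapsto M/\mm M$. Under it, the finite dimensional
$L_n$-modules correspond to $\Omega_\ba^{\widetilde W}$.
\end{theorem}

\begin{proof}
Since $L_n$ preserves $\mm$, the projection $\varphi:M\to M/\mm M$ is a map of
$L_n$-modules. By Lemma \ref{weyl} with $x_i=t_i$, we have
$M=A_n\otimes\Wh_\ba(M)$, so $\varphi$ maps $\Wh_\ba(M)$ bijectively onto
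$M/\mm M$. For $g\in A_n$ and $v\in\Wh_\ba(M)$,
$$\widehat\varphi(gv)(y)=\varphi\big(g(t+y)v\big)=g(y)\varphi(v).$$
Thus $\widehat\varphi:M\to T(A_n^\ba,M/\mm M)$ is an isomorphism of
$(A_n,W_n)$-modules. Conversely, by \eqref{action}, evaluation at $y=0$ gives
an $L_n$-module isomorphism $T(A_n^\ba,U)/\mm T(A_n^\ba,U)\to U$. Both
isomorphisms are natural, and $\dim\Wh_\ba(M)=\dim M/\mm M$.
\end{proof}

Taking a composition series of $M/\mm M$ and using Lemma \ref{gl}, we get the
following.

\begin{corollary}\label{filt}
Each module in $\Omega_\ba^{\widetilde W}$ has a finite filtration by
submodules whose successive quotients have the form $T(A_n^\ba,U)$, with $U$ a
finite dimensional simple $\gl_n$-module.
\end{corollary}

\section{Whittaker $W_n$-modules}

In this section, we classify the simple modules in $\Omega_\ba^W$ for
$\ba\neq0$. This includes every non-singular $\ba$, that is, every
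$\ba\in(\C^*)^n$.

\subsection{Preliminary lemmas}
In this subsection $M\in\Omega_\one^W$ and $V=\Wh_\one(M)$. Let $h_j$ and
$d_j$ be the operators by which $t_j\p_j$ and $t_j^2\p_j$ act on $M$. Since
$\p_j-1$ is locally nilpotent, $\p_j$ is invertible on $M$. Put
$$x_j=h_j\p_j^{-1},\qquad C_j=h_j(h_j-1)-d_j\p_j .$$
The $x_j$ commute and $[\p_i,x_j]=\delta_{ij}$. So $M=\C[x]\otimes V$ by Lemma
\ref{weyl}. Let $\pi:M\to V$ be the map that sets $x=0$. The operator $C_j$ is
the Casimir operator of the copy of $\mathfrak{sl}_2$ spanned by
$\p_j,t_j\p_j,t_j^2\p_j$. It commutes with all $\p_i$ and $h_i$, hence with
all $x_i$, and it preserves $V$. We have
$$h_j=x_j\p_j,\qquad d_j=x_j^2\p_j-C_j\p_j^{-1}.$$

Let $u=(u_1,\dots,u_n)$ and $\xi-\one=(\xi_1-1,\dots,\xi_n-1)$ be formal
variables, and define
$$E(\xi)=e^{(\xi-\one)\cdot x}|_V\in\Hom(V,M)[[\xi-\one]],\qquad
X_l(u)=e^{u\cdot t}\p_l\in W_n[[u]].$$
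Linear maps act on such series coefficientwise. We have
$\pi E(\xi)=\mathrm{id}_V$ and
\begin{equation}\label{E}
\p_jE=\xi_jE,\qquad h_jE=\xi_j\frac{\p E}{\p\xi_j},\qquad
d_jE=\xi_j\frac{\p^2E}{\p\xi_j^2}-\xi_j^{-1}EC_j .
\end{equation}
Since $[\p_j,X_l(u)]=u_jX_l(u)$, the operator $\p_j$ multiplies $X_l(u)E(\xi)$
by $\xi_j+u_j$. Hence the coefficients of
$e^{-(\xi+u-\one)\cdot x}X_l(u)E(\xi)$ take values in $V$. In other words,
\begin{equation}\label{Q}
X_l(u)E(\xi)=E(\xi+u)Q_l(u,\xi)
\end{equation}
for some $Q_l\in\End(V)[[u,\xi-\one]]$, and necessarily
$Q_l(u,\xi)=\pi X_l(u)E(\xi)$. Set
$$q_l(s)=Q_l(s-\one,\one)\in\End(V)[[s-\one]].$$
As $X_l(0)=\p_l$, we have $q_l(\one)=\mathrm{id}_V$.

\begin{lemma}\label{ode}
Let $1\leq j,l\leq n$, $\epsilon=\delta_{jl}$ and
$\vartheta=s_j\frac{\p}{\p s_j}$. Then
\begin{gather}
Q_l(u,\xi)=\xi_l\,q_l\big((\xi+u)/\xi\big),\label{hom}\\
(s_j-1)\vartheta^2q_l+\big((1-2\epsilon)s_j-1\big)\vartheta q_l
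+C_jq_l-s_jq_lC_j=0.\label{hyp}
\end{gather}
\end{lemma}

\begin{proof}
Write $X=X_l(u)$ and $Q=Q_l$, and let the subscripts $u$ and $\xi$ denote
derivatives in $u_j$ and $\xi_j$. In $W_n[[u]]$,
$$[t_j\p_j,X]=u_jX_u-\epsilon X,\qquad
[t_j^2\p_j,X]=u_jX_{uu}-2\epsilon X_u .$$
Compose these identities with $\pi$ on the left and $E(\xi)$ on the right. We
have $\pi h_j=0$ and $\pi d_jE(\xi+u)=-(\xi_j+u_j)^{-1}C_j$. So \eqref{E} and
\eqref{Q} give
\begin{align*}
-\xi_jQ_\xi&=u_jQ_u-\epsilon Q,\\
-\frac{C_jQ}{\xi_j+u_j}-\xi_jQ_{\xi\xi}+\frac{QC_j}{\xi_j}
&=u_jQ_{uu}-2\epsilon Q_u .
\end{align*}
The first equation, taken for all $j$, determines $Q$ from its restriction to
$\xi=\one$. The right side of \eqref{hom} satisfies these equations and has
the same restriction. This proves \eqref{hom}.

Now put $\xi=\one$ and $u=s-\one$, and let a prime denote
$\frac{\p}{\p s_j}$. By \eqref{hom},
$Q_{\xi\xi}=u_j^2q_l''+2(1-\epsilon)u_jq_l'$. The second equation becomes
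$$s_j(s_j-1)q_l''+2\big((1-\epsilon)s_j-1\big)q_l'
+s_j^{-1}C_jq_l-q_lC_j=0 .$$
Multiplication by $s_j$ gives \eqref{hyp}.
\end{proof}

Equation \eqref{hyp} is of hypergeometric type, with regular singular points
$0,1,\infty$. We need only the following standard consequence. Let
$\mathbb H=\{z\in\C\mid\re z>0\}$.

\begin{lemma}\label{growth}
Each $q_l$ is the Taylor series at $\one$ of a holomorphic function on
$\mathbb H^n$. There are $c>0$ and $N\in\Z_{\geq0}$ such that, for all $l$ and
all $s\in\mathbb H^n$,
$$\|q_l(s)\|\leq c\prod_{j=1}^n\big(|s_j|+|s_j|^{-1}\big)^N .$$
\end{lemma}

\begin{proof}
First regard \eqref{hyp} as an equation for a series $q\in\End(V)[[z-1]]$ in
one variable $z=s_j$. The pair $Y=(q,\vartheta q)=\sum_kY_k(z-1)^k$ satisfies
$$(z-1)\vartheta Y=\big(R_0+(z-1)R_1\big)Y$$
for constant operators $R_0,R_1$ on the finite dimensional space
$\End(V)^2$. Thus $(k-R_0)Y_k=(R_1-k+1)Y_{k-1}$, and
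$Y_k=(-1+O(1/k))Y_{k-1}$ for large $k$. So the formal solutions form a finite
dimensional space, and they converge for $|z-1|<1$. For $z=e^\tau$ the system
reads
$$\frac{dY}{d\tau}=\Big(\frac{R_0}{e^\tau-1}+R_1\Big)Y .$$
On the strip $|\operatorname{Im}\tau|<\pi/2$, the coefficient is holomorphic
for $\tau\neq0$ and bounded for $|\tau|\geq1/2$. Hence $Y$ continues along the
rays from $0$ to the whole strip, and $Y=O(e^{N|\tau|})$ for some $N$ by
Gronwall's inequality. That is, $q$ is holomorphic on $\mathbb H$ and is
$O\big((|z|+|z|^{-1})^N\big)$.

Let $S\subset\C[[z-1]]$ be the span of the matrix entries of all these
solutions, for all $j$ and $\epsilon$. Since $\dim S<\infty$, there is a
projection of $\C[[z-1]]$ onto $S$ that depends on only finitely many
coefficients. If we expand $q_l$ in the variables other than $s_j$, every
coefficient solves \eqref{hyp}. So applying the projection in the variable
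$s_j$ leaves $q_l$ unchanged. Doing this for each $j$ shows that every entry
of $q_l$ is a finite sum of products $f_1(s_1)\cdots f_n(s_n)$ with
$f_j\in S$. The lemma follows.
\end{proof}

The next proposition is the key step. Consider the power series in $\eta-\one$
and $\xi-\one$ given by
$$F_{lp}(\eta,\xi)=Q_l(\one-\eta,\eta)\,Q_p(\eta-\xi,\xi)
=\eta_l\xi_p\,q_l(\one/\eta)\,q_p(\eta/\xi).$$

\begin{proposition}\label{poly}
The series $F_{lp}(\eta,\xi)$ is a polynomial in $\eta$, of degree at most
$2N+1$ in each $\eta_j$.
\end{proposition}

\begin{proof}
Using \eqref{Q} twice, we get
$F_{lp}(\eta,\xi)=\pi X_l(\one-\eta)X_p(\eta-\xi)E(\xi)$. Therefore the
bracket
$$[X_l(u),X_p(w)]=w_lX_p(u+w)-u_pX_l(u+w),$$
with $u=\one-\eta$ and $w=\eta-\xi$, gives
\begin{equation}\label{reflect}
\begin{aligned}
F_{lp}(\eta,\xi)={}&F_{pl}(\one+\xi-\eta,\xi)\\
&+(\eta_l-\xi_l)Q_p(\one-\xi,\xi)-(1-\eta_p)Q_l(\one-\xi,\xi).
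\end{aligned}
\end{equation}
All these series converge near $\eta=\xi=\one$. Fix $j$, give all the
variables except $z=\eta_j$ real values close to $1$, and apply Lemma
\ref{growth}. The left side of \eqref{reflect} is holomorphic for $\re z>0$,
and is $O\big((1+|z|)^{2N+1}\big)$ for $\re z\geq1$. The right side is
holomorphic for $\re z<1+\xi_j$, and satisfies the same bound for
$\re z\leq1$. The two sides agree near $z=1$, so together they define an
entire function of $z$ with this bound. By Liouville's theorem it is a
polynomial of degree at most $2N+1$. Thus
$(\frac{\p}{\p\eta_j})^{2N+2}F_{lp}$ vanishes at all real points near
$(\one,\one)$, and so it is the zero series.
\end{proof}

\begin{example}
Let $n=1$ and $M=T(A_1^{1},\C)$, where $e_{11}$ acts on $\C$ by $b$. Then
$q_1(s)=(1+b(s-1))s^{-b}$, which in general has a branch point at $s=0$. The
singularities of the two factors of $F_{11}$ at $\eta=0$ cancel:
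$$F_{11}(\eta,\xi)=\xi^b\big(\eta+b(1-\eta)\big)\big(\xi+b(\eta-\xi)\big).$$
\end{example}

\subsection{Simple Whittaker modules}
We now use $Q_1$ to construct a finite dimensional quotient of $M$ over $L_n$.

\begin{theorem}\label{embed}
Let $\ba\neq0$ and $M\in\Omega_\ba^W$. There is a $k\geq1$ such that the
$L_n$-module $\overline M=M/(\mm^k\Delta_n)M$ is finite dimensional and the
projection $\Wh_\ba(M)\to\overline M$ is injective. Consequently, $M$ embeds
in $T(A_n^\ba,\overline M)$.
\end{theorem}

\begin{proof}
The first assertion is unaffected by a linear change of the coordinates $t_i$.
As $\ba\neq0$, the space $\Delta_n$ has a basis on which the functional
$\p_i\mapsto a_i$ is identically $1$. So in proving that assertion we may take
$\ba=\one$ and keep the notation above.

Since $M=\C[x]\otimes V$, there is a unique linear map $\psi:M\to V$ with
$$\psi E(\xi)=Q_1(\one-\xi,\xi).$$
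Setting $\xi=\one$ shows that $\psi|_V=\mathrm{id}_V$. By \eqref{Q},
$$\psi X_p(u)E(\xi)=Q_1(\one-\xi-u,\xi+u)\,Q_p(u,\xi)=F_{1p}(\xi+u,\xi).$$
By Proposition \ref{poly}, this is a polynomial in $u$ of total degree less
than $k=n(2N+1)+1$. Taking the coefficient of $u^\bm(\xi-\one)^\br$, we find
that $\psi\big((t^\bm\p_p)x^\br V\big)=0$ for all $p$, all $\br$ and all
$|\bm|\geq k$. Thus $\psi$ factors through $\overline M$, and
$V\to\overline M$ is injective.

At $\xi=\one$, formula \eqref{Q} reads $X_1(u)v=e^{u\cdot x}q_1(\one+u)v$ for
$v\in V$. Hence $(t^\bm\p_1)v$ equals $x^\bm v$ plus terms of lower degree in
$x$. By induction on the degree, $\overline M$ is spanned by the images of the
spaces $x^\bm V$ with $|\bm|<k$. So it is finite dimensional.

Finally, let $\ba\neq0$ be arbitrary and let $\varphi:M\to\overline M$ be the
projection. The homomorphism $\widehat\varphi$ of Lemma \ref{taylor} sends a
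Whittaker vector $v$ to the constant $\varphi(v)$. Its kernel contains no
nonzero Whittaker vector, and is therefore zero.
\end{proof}

Part (a) of the next theorem gives \cite[Theorem 4.6]{ZL}. Part (b) is the
sharper form reached in the proof there.

\begin{theorem}\label{main}
Let $\ba\neq0$ and let $M$ be a simple module in $\Omega_\ba^W$.
\begin{enumerate}[$($a$)$]
\item $M$ is isomorphic to a submodule of $T(A_n^\ba,U)$ for some finite
dimensional simple $\gl_n$-module $U$.
\item $M$ is isomorphic to a quotient of $T(A_n^\ba,U')$ for some finite
dimensional simple $\gl_n$-module $U'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Theorem \ref{embed}, the $L_n$-module $\overline M$ is nonzero and
finite dimensional. Let $U$ be a simple quotient of it, which is a
$\gl_n$-module by Lemma \ref{gl}, and let $\varphi:M\to U$ be the projection.
Since $\widehat\varphi(m)(0)=\varphi(m)$, the homomorphism
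$\widehat\varphi:M\to T(A_n^\ba,U)$ is nonzero. It is injective because $M$ is
simple.

(b) By (a), we may assume that $M\subset T=T(A_n^\ba,U)$. The $W_n$-module
$P=W_n\otimes M$, with $A_n$ acting on the first factor, is a Whittaker
$(A_n,W_n)$-module of type $\ba$. The action map $\theta:P\to M$ is a
$W_n$-module homomorphism. It is onto, because some $\p_i$ is invertible on
$M$. The space $K=\{w\in P\mid\theta(A_nw)=0\}$ is an $(A_n,W_n)$-submodule of
$P$ contained in $\ker\theta$.

Define $\kappa_i:P\to T$ by $\kappa_i(g\p_l\otimes m)=g\,e_{il}m$, where
$e_{il}$ acts on the values of $m$. By \eqref{action},
$$\theta(fw)=f\theta(w)+\sum_i(\p_if)\kappa_i(w),\qquad f\in A_n,\ w\in P.$$
So $K$ is the kernel of
$(\theta,\kappa_1,\dots,\kappa_n):P\to T^{\oplus(n+1)}$. This map commutes
with $\Delta_n$, whence $\dim\Wh_\ba(P/K)\leq(n+1)\dim U$ and
$P/K\in\Omega_\ba^{\widetilde W}$. Take a filtration
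$0=P_0\subset\dots\subset P_r=P/K$ as in Corollary \ref{filt}. For the least
$i$ with $\theta(P_i)\neq0$, the map $\theta$ induces a surjection from the
tensor module $P_i/P_{i-1}$ onto $M$.
\end{proof}

\begin{thebibliography}{ZZL}

\bibitem[AP]{AP} D. Arnal, G. Pinczon, On algebraically irreducible
representations of the Lie algebra $\mathfrak{sl}_2$, J. Math. Phys. 15
(1974), 350--359.

\bibitem[BM]{BM} P. Batra, V. Mazorchuk, Blocks and modules for Whittaker
pairs, J. Pure Appl. Algebra 215 (2011), 1552--1568.

\bibitem[BF]{BF} Y. Billig, V. Futorny, Classification of irreducible
representations of Lie algebra of vector fields on a torus, J. Reine Angew.
Math. 720 (2016), 199--216.

\bibitem[BIN]{BIN} Y. Billig, C. Ingalls, A. Nasr, $\mathcal{AV}$-modules of
finite type on affine space, arXiv:2002.08388.

\bibitem[Bl]{Bl} R. J. Blattner, Induced and produced representations of Lie
algebras, Trans. Amer. Math. Soc. 144 (1969), 457--474.

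\bibitem[DG]{DG} E. Diaz, D. Grantcharov, PBW differential operators and
singular Whittaker modules for $W_1$, arXiv:2612.00561.

\bibitem[FT]{FT} V. Futorny, S. Tantubay, Whittaker modules for W type Cartan
Lie superalgebras, arXiv:2511.17995.

\bibitem[GS]{GS} D. Grantcharov, V. Serganova, Simple weight modules with
finite weight multiplicities over the Lie algebra of polynomial vector fields,
arXiv:2102.09064.

\bibitem[K]{K} B. Kostant, On Whittaker vectors and representation theory,
Invent. Math. 48 (1978), 101--184.

\bibitem[La]{La} T. A. Larsson, Conformal fields: a class of representations
of $\mathrm{Vect}(N)$, Int. J. Mod. Phys. A 7 (1992), 6493--6508.

\bibitem[LLZ]{LLZ} G. Liu, R. L\"u, K. Zhao, Irreducible Witt modules from
Weyl modules and $\gl_n$-modules, J. Algebra 511 (2018), 164--181.

\bibitem[LZ]{LZ} G. Liu, Y. Zhao, A category equivalence on the Lie algebra of
polynomial vector fields, arXiv:2312.10871.

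\bibitem[M]{M} O. Mathieu, Classification of Harish-Chandra modules over the
Virasoro Lie algebra, Invent. Math. 107 (1992), 225--234.

\bibitem[N]{N} J. Nilsson, $U(\mathfrak h)$-free modules and coherent
families, J. Pure Appl. Algebra 220 (2016), 1475--1488.

\bibitem[Sh]{Sh} G. Shen, Graded modules of graded Lie algebras of Cartan
type, I. Mixed products of modules, Sci. Sinica Ser. A 29 (1986), 570--581.

\bibitem[XL]{XL} Y. Xue, R. L\"u, Classification of simple bounded weight
modules of the Lie algebra of vector fields on $\C^n$, arXiv:2001.04204.

\bibitem[ZL]{ZL} Y. Zhao, G. Liu, Whittaker category for the Lie algebra of
polynomial vector fields, arXiv:2112.13524.

\bibitem[ZZL]{ZZL} X. Zheng, Y. Zhao, G. Liu, The category of Whittaker
modules over the Cartan type Lie algebra $\bar S_2$, arXiv:2604.25185.

\end{thebibliography}
\end{document}
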